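\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbX}{\mathbb X}
\newcommand{\bfX}{\mathbf X}
\newcommand{\calD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\pair}[1]{\lvert #1\rvert_{\eps}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\nnorm}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1
  \vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\begin{document}

\title{A short proof of the Besov Lipschitz estimates for\\
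Young and rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the Besov Lipschitz estimates of Friz, Kern and
Zorin-Kranich for Young and level-$2$ rough differential equations. Two solutions
are measured together in a submultiplicative norm on pairs, which turns stability
into an a priori bound. That bound is proved by bisecting the time interval. One
argument covers both regimes, all $0<q\le\infty$, any finite time horizon, and
perturbations of the vector field.
\end{abstract}

\tableofcontents

\section{Introduction}

We study how the solution of
\begin{equation}\label{eq:DE}
\dif Y_t=\phi(Y_t)\dif X_t,\qquad Y_0=y_0,\qquad t\in[0,T],
\end{equation}
depends on its data when the driver has Besov regularity $B^\alpha_{p,q}$ with
$\alpha>1/p$. For $\alpha>1/2$ the equation is read in the sense of Young
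\cite{You36}. For $\alpha>1/3$ one follows Lyons \cite{Lyo98} and replaces $X$ by a
rough path $\bfX=(X,\bbX)$. Drivers are always taken to be continuous.

After partial results in \cite{PT16,FP18,LPT21}, Friz and Seeger \cite{FS22} proved
that the solution map is locally Lipschitz in the full Besov scale. They rebuild
sewing, controlled paths and the fixed point argument in Besov spaces; Gupta
\cite{Gup26} has extended this method to weighted spaces. Friz, Kern and
Zorin-Kranich \cite{FKZ25} found a second proof. They establish refined Lipschitz
estimates for the $r$-variation on every subinterval, separately in the two regimes,
and transfer them to the Besov scale using metric groups and a chain of embeddings.

Here we obtain the Besov Lipschitz estimates of \cite{FKZ25} from two lemmas and one
a priori bound. We need no stability theory for controlled paths or their integrals,
no estimate in a variation norm, and no embedding between Besov spaces.

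\paragraph{Dyadic sums}
Bisecting an interval $I$ repeatedly bounds the increments of a solution by a sum
$W(I)$ of increments of the driver over the dyadic subintervals of $I$. The Besov
norm of $W$ is controlled by that of the driver (Lemma~\ref{lem:dyadic}). It is
therefore enough to prove pointwise bounds by powers of $W$.

\paragraph{Differences as pairs}
Given a second set of data, every quantity $a$ has a counterpart $\tilde a$. We write
$\Delta a=a-\tilde a$ and use the norm
\[
\pair{a}=\max(\abs a,\abs{\tilde a})+\abs{\Delta a}/\eps ,
\]
where the number $\eps$ will be comparable to a normalized Besov distance between the
data. This norm is submultiplicative, so the a priori estimate for one equation can be
carried out for the pair (Proposition~\ref{prop:apriori}). The resulting bound
$\pair{Y_t-Y_s}\lesssim W(s,t)$ contains
$\abs{\Delta Y_t-\Delta Y_s}\lesssim\eps W(s,t)$, and the Lipschitz estimate follows
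by taking Besov norms.

\paragraph{Young differential equations}
In the next two statements, implicit constants depend on the exponents and on upper
bounds for $T$ and for the norms of the drivers and vector fields.

\begin{theorem}[cf.\ Theorem~\ref{thm:main} with $N=1$]\label{thm:young}
Let $\beta\in(0,1]$, $p\in[1,\infty]$, $q\in(0,\infty]$ and
$0<1/\alpha<\min(p,1+\beta)$. Let $Y,\tilde Y$ solve \eqref{eq:DE} with drivers
$X,\tilde X\in B^\alpha_{p,q}$, vector fields $\phi,\tilde\phi\in C^{1,\beta}_b$ and
initial values $y_0,\tilde y_0$. Then
\[
\norm{\Delta Y}_{B^\alpha_{p,q}}\lesssim
\abs{\Delta y_0}+\norm{\Delta\phi}_{C^{0,\beta}_b}+\norm{\Delta X}_{B^\alpha_{p,q}} .
\]
\end{theorem}

\paragraph{Rough differential equations}
In the rough case one also estimates the controlled remainder
$R_{s,t}=Y_t-Y_s-\phi(Y_s)(X_t-X_s)$.

\begin{theorem}[cf.\ Theorem~\ref{thm:main} with $N=2$]\label{thm:rough}
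Let $\beta\in(0,1]$, $p\in[1,\infty]$, $q\in(0,\infty]$ and
$0<1/\alpha<\min(p,2+\beta)$. Let $Y,\tilde Y$ solve \eqref{eq:DE} with
$B^\alpha_{p,q}$ rough paths $\bfX,\tilde\bfX$, vector fields
$\phi,\tilde\phi\in C^{2,\beta}_b$ and initial values $y_0,\tilde y_0$. Then
\[
\norm{\Delta Y}_{B^\alpha_{p,q}}+\norm{\Delta R}_{B^{2\alpha}_{p/2,q/2}}\lesssim
\abs{\Delta y_0}+\norm{\Delta\phi}_{C^{1,\beta}_b}
+\norm{\Delta X}_{B^\alpha_{p,q}}+\norm{\Delta\bbX}_{B^{2\alpha}_{p/2,q/2}} .
\]
\end{theorem}

These statements contain \cite[Theorems 1.4 and 1.6]{FKZ25}, where $T$ is small and,
in the rough case, $q\ge1/2$, $\beta=1$ and $\phi=\tilde\phi$. Theorem~\ref{thm:main}
also gives the finer prefactors of \cite[Theorem 7.5]{FKZ25}. Our contribution is the
proof: all $q>0$ are already allowed in \cite{FS22}, which moreover covers higher
levels and some endpoint cases that we do not consider. The local variation estimates
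\cite[Theorems 1.3 and 1.5]{FKZ25} are bypassed, and we do not reprove them.

\paragraph{Origin of the ideas}
The closest antecedent of Section~\ref{sec:apriori} is the work of Davie \cite{Dav08}.
We use his Euler remainder and, in rearranged form, his identity for its additivity
defect. A bisection recursion of the same kind as ours appears in his uniqueness
proof \cite[Theorem 3.6]{Dav08}, and he obtains Lipschitz dependence on $y_0$ from an
a priori bound for the differentiated Euler scheme. Normalizing differences by a
parameter is common in stability proofs; see \cite[Chapter 10]{FV10}. Our function
\eqref{eq:chi} is a variant of the group norms in \cite[Section 3]{FKZ25}. There the
normalization serves to transfer a finished stability estimate, whereas here it is used
to prove one. The first half of Lemma~\ref{lem:dyadic} is the computation behind
\cite[Theorem 1.1]{FKZ25}. The second half is an averaging argument in the manner of
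Garsia, Rodemich and Rumsey \cite{GRR70}, and is related to the dyadic description of
Besov norms in \cite{LPT20}.

\subsubsection*{Structure of this paper}
Section~\ref{sec:besov} treats the dyadic sums and Section~\ref{sec:pairs} the norm on
pairs. The a priori bound is proved in Section~\ref{sec:apriori}. In
Section~\ref{sec:lipschitz} we deduce Theorems~\ref{thm:young} and~\ref{thm:rough},
and then comment on local $r$-variation and on the existence of solutions.

\section{Besov norms and dyadic sums}\label{sec:besov}

\subsection{Besov norms}

Fix $\alpha>0$, $p\in[1,\infty]$ and $q\in(0,\infty]$ with
$\kappa:=\alpha-1/p>0$. We identify a point $(s,t)$ of
$S_T:=\{0\le s\le t\le T\}$ with the interval $[s,t]$. As in \cite{FS22,FKZ25}, for
measurable $\chi:S_T\to[0,\infty]$ put
\[
\Omega^\chi_p(\tau):=\sup_{0<h\le\tau}\norm{\chi(\cdot,\cdot+h)}_{L^p(0,T-h)},
\qquad
\norm{\chi}_{B^\alpha_{p,q}}:=
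\norm{\tau^{-\alpha}\Omega^\chi_p(\tau)}_{L^q((0,T),\mathrm d\tau/\tau)} .
\]
A vector-valued function $A$ on $S_T$ is measured through $\abs{A_{s,t}}$, and a path
$f$ through its increments $f_{s,t}:=f_t-f_s$. We abbreviate
\[
\norm{\cdot}_{(1)}:=\norm{\cdot}_{B^\alpha_{p,q}},\qquad
\norm{\cdot}_{(2)}:=\norm{\cdot}_{B^{2\alpha}_{p/2,q/2}},
\qquad\text{so that}\qquad \norm{\chi^2}_{(2)}=\norm{\chi}_{(1)}^2 .
\]
Both functionals are monotone in $\chi$, and $\norm{\cdot}_{(1)}^{\min(1,q)}$ is
countably subadditive. Since $\Omega^\chi_p$ is nondecreasing, restricting $\tau$ to
$(h,2h)$ shows that
\begin{equation}\label{eq:nikolskii}
\Omega^\chi_p(h)\lesssim h^\alpha\norm{\chi}_{(1)},\qquad 0<h\le T/2 .
\end{equation}

\subsection{A dyadic majorant}

Let $\calD_n(I)$ be the partition of an interval $I$ into $2^n$ intervals of equal
length. Call $\chi$ \emph{subadditive} if $\chi(s,t)\le\chi(s,u)+\chi(u,t)$ for
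$s\le u\le t$.

\begin{lemma}\label{lem:dyadic}
Let $\chi:S_T\to[0,\infty)$ be continuous and subadditive, and let $r\in[1,\infty)$
satisfy $1/\alpha<r\le p$. Define
\[
W_n(I):=\Bigl(\sum_{K\in\calD_n(I)}\chi(K)^r\Bigr)^{1/r},\qquad
W:=\sum_{n\ge0}W_n\ \ge\chi .
\]
Then, with constants depending only on $\alpha,p,q,r$,
\[
\norm{W}_{(1)}\lesssim\norm{\chi}_{(1)}
\qquad\text{and}\qquad
W(I)\lesssim\abs{I}^\kappa\norm{\chi}_{(1)}\quad\text{for all }I\subset[0,T].
\]
\end{lemma}

\begin{proof}
Let $\lambda:=\alpha-1/r>0$. It suffices to prove both bounds for $W_n$ with an
additional factor $2^{-n\lambda}$.

The function $W_n(\cdot,\cdot+h)^r$ is a sum of $2^n$ translates of
$\chi(\cdot,\cdot+2^{-n}h)^r$. The triangle inequality in $L^{p/r}$ therefore gives
$\Omega^{W_n}_p(\tau)\le2^{n/r}\Omega^\chi_p(2^{-n}\tau)$. Rescaling $\tau$, we get
$\norm{W_n}_{(1)}\le2^{-n\lambda}\norm{\chi}_{(1)}$.

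For the pointwise bound, write $I=[s,t]$ and $\ell=2^{-n}\abs I$, and set
\[
G(u,v):=\Bigl(\sum_{k=0}^{2^n-1}\chi(s+k\ell+u,\,s+k\ell+v)^r\Bigr)^{1/r},
\qquad 0\le u\le v\le\ell .
\]
Then $G$ is continuous and subadditive, and $G(0,\ell)=W_n(I)$. Put
$H:=\abs I^{1/r-1/p}\norm{\chi}_{(1)}$. For $h\le\ell/2$, H\"older's inequality and
\eqref{eq:nikolskii} give
\[
\int_0^{\ell-h}G(u,u+h)^r\dif u\le\int_s^{t-h}\chi(x,x+h)^r\dif x
\lesssim(Hh^\alpha)^r .
\]
Cut $(0,\ell)$ into consecutive intervals $Q_j$, $j\in\mathbb Z$, of length
$2^{-\abs j}\ell/3$, and choose points $u_j\in Q_j$ independently and uniformly at
random. The numbers $h_j:=\abs{Q_j}+\abs{Q_{j+1}}$ are at most $\ell/2$, and
$\abs{Q_j}\abs{Q_{j+1}}=\frac29h_j^2$. Hence
\[
\mathbb E\,G(u_j,u_{j+1})^r
\lesssim h_j^{-2}\int_0^{h_j}\!\!\int_0^{\ell-h}G(u,u+h)^r\dif u\dif h
\lesssim(Hh_j^\lambda)^r .
\]
By continuity and subadditivity,
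$G(0,\ell)=\lim_m G(u_{-m},u_m)\le\sum_jG(u_j,u_{j+1})$. Taking expectations and using
Jensen's inequality, we conclude that
\[
W_n(I)\lesssim H\sum_{j\in\mathbb Z}h_j^\lambda\lesssim H\ell^\lambda
=2^{-n\lambda}\abs I^\kappa\norm{\chi}_{(1)} .\qedhere
\]
\end{proof}

\section{Rough paths and a norm on pairs}\label{sec:pairs}

\subsection{Drivers and solutions}

Let $E,F$ be Banach spaces. We make the usual convention that
$\abs{a\otimes b}\le\abs a\abs b$ and that $L(E,L(E,F))$ embeds continuously in
$L(E\otimes E,F)$. This holds, for example, for Euclidean spaces and for the
projective tensor norm. The norm of $C^{k,\beta}_b$ is the sum of the supremum norms of
the derivatives of order $0,\dots,k$ and the $\beta$-H\"older seminorm of the $k$th
derivative.

The index $N\in\{1,2\}$ distinguishes the Young and the rough case. A \emph{driver}
$\bfX=(X,\bbX)$ consists of continuous maps $X:[0,T]\to E$ and
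$\bbX:S_T\to E\otimes E$ with
\[
\nnorm{\bfX}:=\norm{X}_{(1)}+\norm{\bbX}_{(2)}^{1/2}<\infty .
\]
For $N=1$ we take $\bbX=0$. For $N=2$ we require Chen's relation
\begin{equation}\label{eq:chen}
\bbX_{s,t}=\bbX_{s,u}+\bbX_{u,t}+X_{s,u}\otimes X_{u,t},\qquad s\le u\le t .
\end{equation}
Let $\phi\in C^{N,\beta}_b(F,L(E,F))$. Put $\psi:=0$ if $N=1$, and
$\psi(y)(a\otimes b):=\bigl(D\phi(y)\phi(y)a\bigr)b$ if $N=2$. To a path $Y$ in $F$ we
associate the remainders
\begin{equation}\label{eq:RJ}
R_{s,t}:=Y_{s,t}-\phi(Y_s)X_{s,t},\qquad J_{s,t}:=R_{s,t}-\psi(Y_s)\bbX_{s,t}.
\end{equation}

\begin{definition}\label{def:solution}
A \emph{solution} of \eqref{eq:DE} is a continuous path $Y$ with $Y_0=y_0$ such that
\begin{equation}\label{eq:solution}
\lim_{n\to\infty}\sum_{K\in\calD_n(I)}\abs{J_K}=0
\qquad\text{for every interval }I\subset[0,T].
\end{equation}
\end{definition}

\begin{remark}
This includes the usual notions of solution. Davie
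\cite[Definitions 2.1 and 3.1]{Dav08} asks that
$\abs{J_{s,t}}\le\vartheta(w(t)-w(s))$ for some continuous increasing $w$ and some
$\vartheta(x)=o(x)$, which implies \eqref{eq:solution} by uniform continuity of $w$.
If $Y$ solves the Young or rough integral equation, as in \cite{FKZ25}, then $J$ is
the difference between the integral and its germ. The error bound that characterizes
the integral \cite{You36,FZ18} is then Davie's condition with $\vartheta(x)=x^\theta$
for some $\theta>1$. Neither $w$ nor $\vartheta$ enters our estimates.
\end{remark}

\subsection{The norm on pairs}

For $\eps>0$ and a pair $(a,\tilde a)$ of vectors in a normed space, define
\[
\pair{a}:=\max(\abs a,\abs{\tilde a})+\abs{\Delta a}/\eps,\qquad
\Delta a:=a-\tilde a .
\]
We display only the first member of a pair. The second is obtained by placing a tilde
on every ingredient, so that $\pair{g(y)}$ is the norm of $(g(y),\tilde g(\tilde y))$.
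For any bilinear product with $\abs{ab}\le\abs a\abs b$, the identity
$\Delta(ab)=(\Delta a)b+\tilde a\,\Delta b$ gives
\begin{equation}\label{eq:product}
\pair{ab}\le\pair a\pair b .
\end{equation}
The next lemma says that $C^{1,\beta}_b$ functions act on pairs as bounded
$\beta$-H\"older maps. It is a form of the familiar four-point estimate, cf.\
\cite[Lemma 3.5]{Dav08} and \cite[Lemma 5.1]{FKZ25}.

\begin{lemma}\label{lem:composition}
Let $\beta\in(0,1]$. Suppose that
$\norm{g}_{C^{1,\beta}_b}+\norm{\tilde g}_{C^{1,\beta}_b}\lesssim1$ and
$\norm{\Delta g}_{C^{0,\beta}_b}\lesssim\eps$. If
$\abs{\Delta y},\abs{\Delta z}\le\eps$, then, uniformly in $\eps$,
\[
\pair{g(y)}\lesssim1,\qquad \pair{g(z)-g(y)}\lesssim\pair{z-y}^\beta .
\]
\end{lemma}

\begin{proof}
With $P_y:=\int_0^1Dg(\tilde y+\theta\Delta y)\dif\theta$ we have
\begin{equation}\label{eq:meanvalue}
g(y)-\tilde g(\tilde y)=P_y\,\Delta y+(\Delta g)(\tilde y),
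\end{equation}
which gives the first bound. For the second we may thus assume that
$d:=\pair{z-y}\le1$. Both members of the pair $g(z)-g(y)$ are $O(d)$. By
\eqref{eq:meanvalue}, their difference is
\[
P_z\,\Delta(z-y)+(P_z-P_y)\Delta y
+\bigl((\Delta g)(\tilde z)-(\Delta g)(\tilde y)\bigr).
\]
The first term is $O(\eps d)$ and the other two are $O(\eps d^\beta)$.
\end{proof}

\section{A priori estimate for a pair of solutions}\label{sec:apriori}

From now on, $\beta\in(0,1]$ and
\begin{equation}\label{eq:exponents}
1/\alpha<r:=\min(p,N+\beta).
\end{equation}
Let $Y,\tilde Y$ be solutions with data $(\bfX,\phi,y_0)$ and
$(\tilde\bfX,\tilde\phi,\tilde y_0)$, and let $M,\eta,L$ be positive numbers such that
\begin{equation}\label{eq:data}
\begin{gathered}
\nnorm{\bfX}+\nnorm{\tilde\bfX}\le M,\qquad
\abs{\Delta y_0}+\norm{\Delta\phi}_{C^{N-1,\beta}_b}\le\eta,\\
\max\bigl(T,\,M,\,\norm{\phi}_{C^{N,\beta}_b},\,
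\norm{\tilde\phi}_{C^{N,\beta}_b}\bigr)\le L .
\end{gathered}
\end{equation}
Implicit constants, and those denoted by $C$, depend only on $\alpha,\beta,p,q,L$ and
the underlying spaces. In particular, they do not depend on $M$, $\eta$ or $\eps$. Set
\[
\eps_0:=\eta+\frac{\norm{\Delta X}_{(1)}}{M}+\frac{\norm{\Delta\bbX}_{(2)}}{M^2},
\]
and for $\eps\ge\eps_0$ consider the continuous function
\begin{equation}\label{eq:chi}
\chi(s,t):=\max\bigl(\pair{X_{s,t}},\,\pair{\bbX_{s,t}}^{1/2}\bigr).
\end{equation}
It is subadditive, because \eqref{eq:chen} and \eqref{eq:product} give
$\pair{\bbX_{s,t}}\le(\chi(s,u)+\chi(u,t))^2$. Moreover,
\[
\chi\le\abs X+\abs{\tilde X}+\abs{\Delta X}/\eps
+\abs{\bbX}^{1/2}+\abs{\tilde\bbX}^{1/2}+(\abs{\Delta\bbX}/\eps)^{1/2}
\]
on $S_T$, and each of these six functions has $\norm{\cdot}_{(1)}\le M$. By
Lemma~\ref{lem:dyadic}, the dyadic majorant $W=W^\eps$ of $\chi$ satisfies
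\begin{equation}\label{eq:W}
\norm{W}_{(1)}\lesssim M,\qquad
\chi(I)\le W(I)\lesssim M\abs I^\kappa\lesssim1 .
\end{equation}

\begin{proposition}[A priori estimate]\label{prop:apriori}
Let $\eps\ge\eps_0$, and let $I\subset[0,T]$ be an interval on which
$\abs{\Delta Y}\le\eps$. Then the increments over $I$ satisfy
\[
\pair{J_I}\lesssim W(I)^{N+\beta},\qquad
\pair{R_I}\lesssim W(I)^{N},\qquad
\pair{Y_I}\lesssim W(I).
\]
\end{proposition}

\begin{proof}
Since $\eta\le\eps$, Lemma~\ref{lem:composition} applies to $g=\phi$, to $g=\psi$ and,
if $N=2$, to $g=D\phi$. It does so at all convex combinations of the pairs $Y_u$,
$u\in I$. In particular, \eqref{eq:RJ}, \eqref{eq:product} and $\chi\lesssim1$ give
\begin{equation}\label{eq:RYbyJ}
\pair{R_K}\lesssim\pair{J_K}+\chi(K)^2,\qquad
\pair{Y_K}\lesssim\pair{J_K}+\chi(K)
\end{equation}
for all intervals $K\subset I$. By \eqref{eq:W}, it is thus enough to estimate $J_I$.

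\emph{One bisection.} For $s\le u\le t$ in $I$, put
$\delta J:=J_{s,t}-J_{s,u}-J_{u,t}$ and $c:=\chi(s,u)+\chi(u,t)\lesssim1$. We claim that
\begin{equation}\label{eq:deltaJ}
\pair{\delta J}\lesssim c^\beta\pair{J_{s,u}}+c^{N+\beta}.
\end{equation}
Note first that \eqref{eq:RYbyJ} implies
\begin{equation}\label{eq:linearize}
c^N\pair{Y_{s,u}}^\beta\lesssim c^N\bigl(\pair{J_{s,u}}+c\bigr)^\beta
\le c^{N+\beta-1}\bigl(\pair{J_{s,u}}+c\bigr)
\lesssim c^\beta\pair{J_{s,u}}+c^{N+\beta}.
\end{equation}
If $N=1$, then $\delta J=(\phi(Y_u)-\phi(Y_s))X_{u,t}$. Hence
$\pair{\delta J}\lesssim c\pair{Y_{s,u}}^\beta$ by Lemma~\ref{lem:composition}, and
\eqref{eq:deltaJ} follows.

If $N=2$, let $A:=\int_0^1D\phi(Y_s+\theta Y_{s,u})\dif\theta$, so that
$\phi(Y_u)-\phi(Y_s)=AR_{s,u}+A\phi(Y_s)X_{s,u}$. Chen's relation gives, for each of
the two solutions,
\begin{align*}
\delta J
&=\bigl(\phi(Y_u)-\phi(Y_s)-D\phi(Y_s)\phi(Y_s)X_{s,u}\bigr)X_{u,t}
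+\bigl(\psi(Y_u)-\psi(Y_s)\bigr)\bbX_{u,t}\\
&=\bigl(AR_{s,u}+(A-D\phi(Y_s))\phi(Y_s)X_{s,u}\bigr)X_{u,t}
+\bigl(\psi(Y_u)-\psi(Y_s)\bigr)\bbX_{u,t}.
\end{align*}
By Lemma~\ref{lem:composition},
\[
\pair A+\pair{\phi(Y_s)}\lesssim1,\qquad
\pair{A-D\phi(Y_s)}+\pair{\psi(Y_u)-\psi(Y_s)}\lesssim\pair{Y_{s,u}}^\beta .
\]
So \eqref{eq:product} yields
$\pair{\delta J}\lesssim c\pair{R_{s,u}}+c^2\pair{Y_{s,u}}^\beta$. The first term is
$\lesssim c\pair{J_{s,u}}+c^3$ by \eqref{eq:RYbyJ}, and the second is covered by
\eqref{eq:linearize}. This proves \eqref{eq:deltaJ}.

\emph{Iteration.} Let $a_n:=\sum_{K\in\calD_n(I)}\pair{J_K}$. Apply \eqref{eq:deltaJ}
to each $K\in\calD_n(I)$, with $u$ its midpoint. Then $c\lesssim2^{-n\kappa}$ by
\eqref{eq:W}. Summing over $K$ and using $r\le N+\beta$, we obtain
\[
a_n\le(1+C2^{-n\kappa\beta})\,a_{n+1}+CW_{n+1}(I)^{N+\beta}.
\]
The product $\prod_n(1+C2^{-n\kappa\beta})$ converges. Also $a_n\to0$, by
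\eqref{eq:solution} for $Y$ and $\tilde Y$, since $\eps$ is fixed. Therefore
\[
\pair{J_I}=a_0\lesssim\sum_{n\ge1}W_n(I)^{N+\beta}\le W(I)^{N+\beta}.\qedhere
\]
\end{proof}

\section{Lipschitz estimates in the Besov scale}\label{sec:lipschitz}

\subsection{Young and rough equations}

The following statement contains Theorems~\ref{thm:young} and~\ref{thm:rough}.

\begin{theorem}\label{thm:main}
Let $N\in\{1,2\}$, $\alpha>0$, $\beta\in(0,1]$, $p\in[1,\infty]$ and $q\in(0,\infty]$
satisfy \eqref{eq:exponents}. Let $Y,\tilde Y$ be solutions whose data satisfy
\eqref{eq:data}. Then $\norm{Y}_{(1)}\lesssim M$ and
\begin{equation}\label{eq:mainY}
\norm{\Delta Y}_{(1)}\lesssim M\eta+\norm{\Delta X}_{(1)}+\norm{\Delta\bbX}_{(2)} .
\end{equation}
If $N=2$, then also $\norm{R}_{(2)}\lesssim M^2$ and
\begin{equation}\label{eq:mainR}
\norm{\Delta R}_{(2)}\lesssim M^2\eta+M\norm{\Delta X}_{(1)}+\norm{\Delta\bbX}_{(2)} .
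\end{equation}
\end{theorem}

\begin{proof}
Let $e(t):=\max(\eps_0,\sup_{u\le t}\abs{\Delta Y_u})$. This is finite, and
$e(0)=\eps_0$. For $s\le u\le t$, Proposition~\ref{prop:apriori} with $\eps=e(t)$,
together with \eqref{eq:W}, gives
$\abs{\Delta Y_{s,u}}\le\eps\pair{Y_{s,u}}\le C(t-s)^\kappa e(t)$. Hence
\[
e(t)\le e(s)+C(t-s)^\kappa e(t).
\]
It follows that $e(t)\le2e(s)$ whenever $C(t-s)^\kappa\le1/2$. A bounded number of such
steps covers $[0,T]$, so $e(T)\lesssim\eps_0$.

Now fix $\eps=e(T)$. The proposition then applies to every interval, and gives
\begin{equation}\label{eq:pointwise}
\abs{Y_{s,t}}+\abs{\Delta Y_{s,t}}/\eps_0\lesssim W(s,t),\qquad
\abs{R_{s,t}}+\abs{\Delta R_{s,t}}/\eps_0\lesssim W(s,t)^N .
\end{equation}
We take Besov norms, using $\norm W_{(1)}\lesssim M$ and
$\norm{W^2}_{(2)}\lesssim M^2$. This proves the bounds for $Y$ and $R$. For $N=1$ it
also gives $\norm{\Delta Y}_{(1)}\lesssim\eps_0M$, which is \eqref{eq:mainY}. For $N=2$
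it gives $\norm{\Delta R}_{(2)}\lesssim\eps_0M^2$, which is \eqref{eq:mainR}.

It remains to prove \eqref{eq:mainY} for $N=2$, where the bound $\eps_0M$ would leave a
factor $1/M$ in front of $\norm{\Delta\bbX}_{(2)}$. Write
\[
\Delta Y_{s,t}=\bigl(\phi(Y_s)-\tilde\phi(\tilde Y_s)\bigr)X_{s,t}
+\tilde\phi(\tilde Y_s)\Delta X_{s,t}+\Delta R_{s,t}.
\]
By \eqref{eq:pointwise} and $W\lesssim M$, the first bracket is
$\lesssim\eta+\abs{\Delta Y_{0,s}}\lesssim\eta+\eps_0M$, and
$\abs{\Delta R}\lesssim\eps_0MW$. Therefore
$\norm{\Delta Y}_{(1)}\lesssim M\eta+\norm{\Delta X}_{(1)}+\eps_0M^2$. Since $M\le L$,
this is \eqref{eq:mainY}.
\end{proof}

\begin{remark}
For $N=1$, the term $M\eta$ can be replaced by $\norm X_{(1)}\eta$, as in
\cite[Theorem 7.4]{FKZ25}. Indeed, unless both drivers are constant, one may take
$M\lesssim\norm X_{(1)}+\norm{\Delta X}_{(1)}$. Then use \eqref{eq:mainY} if
$\eta\le1$, and $\norm Y_{(1)}+\norm{\tilde Y}_{(1)}\lesssim M$ if $\eta>1$.
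\end{remark}

\subsection{Local variation and existence of solutions}

The proof of the Lipschitz estimates is complete. For comparison with \cite{FKZ25}, we
add that $W$ also dominates the local $r$-variation
$V^r\chi(I):=\sup_\pi(\sum_{P\in\pi}\chi(P)^r)^{1/r}$, where $\pi$ runs over the
partitions of $I$. This recovers \cite[Theorem 1.1]{FKZ25} by the argument given there.

\begin{corollary}\label{cor:variation}
For $\chi$ and $r$ as in Lemma~\ref{lem:dyadic}, we have $V^r\chi\le2W$. Consequently,
$\norm{V^r\chi}_{(1)}\lesssim\norm\chi_{(1)}$ and
$V^r\chi(I)\lesssim\abs I^\kappa\norm\chi_{(1)}$.
\end{corollary}

\begin{proof}
By continuity, it suffices to consider partitions $\pi$ at dyadic points of $I$. Each
$P\in\pi$ is the finite union of the maximal members of $\bigcup_n\calD_n(I)$ that it
contains, and at most two of these lie in any one $\calD_n(I)$. Subadditivity and the
triangle inequality in $\ell^r(\pi)$ give
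$(\sum_P\chi(P)^r)^{1/r}\le\sum_n2W_n(I)$.
\end{proof}

\begin{remark}[Existence and uniqueness]
Uniqueness follows from Theorem~\ref{thm:main} with equal data and $\eta\to0$.
Existence is classical. For finite-dimensional $E,F$ and $\phi\in C^{N,\beta}_b$,
\cite[Theorems 2.2 and 3.2]{Dav08} provide a solution up to a possible blow-up time
whenever the driver is continuous and $V^\rho X+V^{\rho/2}\bbX<\infty$ for some
$\rho\in[N,N+\beta)$. Our drivers have this property, by
Corollary~\ref{cor:variation} applied to
$\max(\abs{X_{s,t}},\abs{\bbX_{s,t}}^{1/2})$ with an admissible exponent $r<N+\beta$
and $\rho=\max(r,N)$. Extend the driver by zero increments after time $T$.
Estimate \eqref{eq:pointwise}, applied on the intervals $[0,t]$ on which the solution
exists, excludes blow-up up to and including time $T$. Finally, for $N=2$,
Theorem~\ref{thm:main} shows that $\norm Y_{(1)}$, $\norm{\phi(Y)}_{(1)}$ and
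$\norm R_{(2)}$ are finite, so $(Y,\phi(Y))$ is a Besov-controlled rough path in the
sense of \cite{FKZ25}.
\end{remark}

\end{document}
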